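\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ac}{\operatorname{across}}
\newcommand{\ar}{\operatorname{around}}

\title{Metric gluing along SLE$_\kappa$ for $\kappa\in(4,8)$\\ on Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta$ be an SLE$_\kappa$ curve with $\kappa\in(4,8)$ on an independent $\gamma$-Liouville quantum gravity (LQG) surface with $\gamma\in(0,2)$. We prove that, almost surely, the LQG metric is the only length metric which agrees with it off $\eta$ and is bi-H\"older equivalent to it with exponent close enough to one. This holds even for those $\kappa$ for which $\eta$ is not conformally removable.

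For SLE$_6$ on the Brownian disk we deduce an explicit formula which recovers the disk from the complementary components of the curve. We also obtain a pathwise characterization which assumes neither a Markov property nor that the ambient space is Brownian.

Finally, we show that the LQG metric is the classical metric quotient of the complementary components if and only if their adjacency graph is connected. The classical form of gluing therefore holds for $\kappa\in(4,5.61]$ and fails for $\kappa$ near $8$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

For $\kappa\in(4,8)$, a Schramm--Loewner evolution (SLE$_\kappa$) cuts a Liouville quantum gravity (LQG) surface into countably many \emph{bubbles}. Their laws and the way they are glued are explicit \cite{dms}, and in the discrete models they are the objects that one can control. A basic problem is to determine in what sense the bubbles determine the surface.

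Gwynne and Miller \cite{char} characterized SLE$_6$ on the Brownian disk, and used the result to identify the scaling limit of percolation on random quadrangulations \cite{perc}. Their theorem is a statement about laws. It assumes that the ambient space is a Brownian disk, and that the complement of the curve has the correct conditional law at every time. They work under these hypotheses in order to bypass a question which they pose in \cite[Section 1.3.3]{char}: can the Brownian disk be recovered by gluing the internal metrics of the bubbles?

For the simple curves SLE$_{\gamma^2}$, metric gluing was proved by Gwynne and Miller \cite{gluing} when $\gamma=\sqrt{8/3}$ and by Hughes and Miller \cite{hm} for all $\gamma\in(0,2)$. For non-simple curves, earlier work concerns the topology and the conformal structure. Let $\mathcal K$ be the set of $\kappa\in(4,8)$ for which the adjacency graph of bubbles is a.s.\ connected, two bubbles being adjacent if their boundaries meet. Gwynne and Pfeffer \cite{gp} showed that $(4,5.61]\subset\mathcal K$. Kavvadias, Miller and Schoug \cite{kms} proved that SLE$_\kappa$ is conformally removable for $\kappa\in\mathcal K$. Liu and Zhuang \cite{lz} proved that for $\kappa$ near $8$ the graph is disconnected and the curve is not removable. McEnteggart, Miller and Qian \cite{mmq} proved uniqueness of the conformal welding within a class of sufficiently regular curves.

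This paper treats the metric. We show that for every $\kappa\in(4,8)$, and so in particular for SLE$_6$, the bubbles determine the LQG metric pathwise among all metrics with nearly the right modulus of continuity. The main point is that such a metric cannot have shortcuts along the curve. We then turn this into an explicit gluing formula.

We also determine when gluing holds in its classical form, in which a path may pass from one bubble to the next only finitely often: this is the case exactly for $\kappa\in\mathcal K$. We do not decide whether $6\in\mathcal K$. Thus for SLE$_6$ the question of \cite{char} is answered in the form of Theorems~\ref{thm-brownian} and~\ref{thm-formula}, while its classical form is reduced to a purely topological problem.

\subsection{Liouville quantum gravity metrics}
\label{sec-setup}

Fix $\gamma\in(0,2)$ and $\kappa\in(4,8)$. We do not require $\kappa=16/\gamma^2$. Let $h$ be a random distribution on the upper half-plane $\HH$. We assume that on each open set $U\Subset\HH$ its law is absolutely continuous with respect to that of a whole-plane Gaussian free field (GFF) plus a possibly random continuous function. This covers the fields of quantum wedges and quantum disks.

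Let $D=D_h$ be the $\gamma$-LQG metric on $\HH$ \cite{dddf,uniq}. It is a length metric which induces the Euclidean topology. Unless we say otherwise, lengths, geodesics and line integrals refer to $D$, while $\dist$, $\diam$ and $B_r(\cdot)$ refer to the Euclidean metric.

Let $\eta$ be a chordal SLE$_\kappa$ from $0$ to $\infty$ which is independent of $h$. We also write $\eta$ for its range. The bubbles are the components of $\HH\setminus\eta$.

\begin{defn}
A metric $d$ on $\HH$ \emph{agrees with $D$ off $\eta$} if it is a length metric, it induces the Euclidean topology, and every path in $\HH\setminus\eta$ has the same length for $d$ as for $D$.
\end{defn}

The class of such metrics depends only on the internal metrics of the bubbles and on the topology of the gluing.

\subsection{Main results}

\subsubsection{Uniqueness of the glued metric}

\begin{thm}\label{thm-main}
There is a $\beta=\beta(\gamma,\kappa)>1$ such that a.s.\ the following hold simultaneously for all metrics $d$ which agree with $D$ off $\eta$.
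\begin{enumerate}
\item If for each compact $K\subset\HH$ there is a $C$ with $d\le C D^{1/\beta}$ on $K\times K$, then $d\le D$.
\item If for each compact $K\subset\HH$ there is a $c>0$ with $d\ge c D^{\beta}$ on $K\times K$, then $d\ge D$.
\end{enumerate}
In particular, $D$ is the only such metric which satisfies both bounds.
\end{thm}

Assertion 1 is a short first moment argument. Assertion 2 is more delicate, since $d$ may depend on $(h,\eta)$ in any way and its geodesics may run along $\eta$. Its Euclidean analog fails even for a line segment and a bi-Lipschitz metric: halve the cost of travel along the segment.

\subsubsection{SLE$_6$ on the Brownian disk}
\label{sec-intro-brownian}

Now let $\gamma=\sqrt{8/3}$ and $\kappa=6$. Let $(\HH,h,0,\infty)$ be a quantum disk with given left and right boundary lengths, and let $\mu$ be its area measure. Then $(\HH,D,\mu)$ is the interior of a Brownian disk \cite{tbm2,uniq}. As in \cite[Definition 1.2]{char}, we parameterize $\eta$ by the $\mu$-mass which it disconnects from $\infty$. In this setting the hypotheses of Theorem~\ref{thm-main} can be replaced by estimates which do not mention $D$.

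\begin{thm}\label{thm-brownian}
There is an $\ep>0$ such that the following is a.s.\ true. Let $d$ be any metric which agrees with $D$ off $\eta$. Suppose that for each compact $K\subset\HH$ there is a $C$ such that
\begin{enumerate}
\item[(i)] $d(\eta(s),\eta(t))\le C|t-s|^{1/4-\ep}$ whenever $\eta([s,t])\subset K$;
\item[(ii)] $\mu(\{y:d(x,y)<r\})\le Cr^{4-\ep}$ for all $x\in K$ and $r\in(0,1)$.
\end{enumerate}
Then $d=D$.
\end{thm}

The metric $D$ itself satisfies (i) and (ii); see Section~\ref{sec-brownian}. To compare with \cite[Theorem 1.4]{char}, consider a curve-decorated length space whose bubbles, at the terminal time, are those of SLE$_6$ on a Brownian disk and are glued with the same topology. Theorem~\ref{thm-brownian} identifies this space from the two a priori estimates (i) and (ii). Nothing is assumed about the unexplored region at intermediate times, or about the law of the space.

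The metric can also be recovered by a formula. Call the sets $\eta([k2^{-n},(k+1)2^{-n}])$ the \emph{$n$-cells}. Fix $\theta>0$ and an open set $U\Subset\HH$. Consider finite chains from $x$ to $y$ made of two kinds of steps:
\begin{itemize}
\item a path in $U$ which meets $\eta$ at most at its endpoints, whose cost is its length;
\item a jump between two points of $U$ in the same $n$-cell, whose cost is $2^{-\theta n}$.
\end{itemize}
Let $G^U_{n,\theta}(x,y)$ be the infimum of the total cost.

\begin{thm}\label{thm-formula}
There is an $\ep>0$ such that a.s., for all $\theta\in(1/4-\ep,1/4+\ep)$ and $x,y\in\HH\setminus\eta$,
\[
D(x,y)=\inf_{U\Subset\HH}\liminf_{n\to\infty}G^U_{n,\theta}(x,y)=\inf_{U\Subset\HH}\limsup_{n\to\infty}G^U_{n,\theta}(x,y).
\]
\end{thm}

The value $\theta=1/4$ corresponds to the natural size of a piece of area $2^{-n}$. The limit is unchanged even when the jumps are cheaper than this by a power of the mesh.

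\subsubsection{The metric quotient}

We return to general $\gamma$ and $\kappa$. For $x,y\in\HH\setminus\eta$, let $D^{\rm fin}(x,y)$ be the infimum of the lengths of the paths from $x$ to $y$ which meet $\eta$ in finitely many points.

\begin{thm}\label{thm-quotient}
Let $\gamma\in(0,2)$ and $\kappa\in(4,8)$. Then $D^{\rm fin}=D$ on $\HH\setminus\eta$ almost surely if and only if $\kappa\in\mathcal K$.
\end{thm}

The classical metric quotient is obtained by completing each bubble in its internal metric and identifying points which have the same image in $\HH$. The quotient distance lies between $D$ and $D^{\rm fin}$. It is finite only for points whose bubbles are joined in the adjacency graph. So Theorem~\ref{thm-quotient} holds for the quotient metric as well.

\subsection{Outline}

Section~\ref{sec-prelim} states the results which we use and proves an independence lemma.

In Section~\ref{sec-unrect} we enclose $\eta$ in a stationary, locally defined set $Y$ of zero area. We show that every rectifiable path spends zero length in $Y$. This uses strong confluence of geodesics, which is due to Miller and Qian \cite{mq} for the Brownian map and to Bhatia and Kavvadias \cite{bk} for all $\gamma$.

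Section~\ref{sec-shortcuts} makes this quantitative and proves Theorem~\ref{thm-main}. We discount lengths by a factor $2^{-n}$ near $Y$ and argue by induction on $n$. Covering by good annuli transfers the induction hypothesis from small scales to scale one, with the loss of a constant factor. A compactness argument based on Section~\ref{sec-unrect} then removes this loss. The use of good annuli to compare two metrics comes from Gwynne and Miller \cite{local}.

Section~\ref{sec-quotient} proves Theorem~\ref{thm-quotient}, starting from a topological result of \cite{kms}. Section~\ref{sec-brownian} proves Theorems~\ref{thm-brownian} and~\ref{thm-formula}.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Basic notation}

A \emph{loop} is a Jordan curve. A loop \emph{around} an annulus lies in the annulus and separates its two boundary circles. For $z\in\CC$ and $r>0$, put
\[
A_r(z)=\{4r\le|x-z|\le5r\},\quad A'_r(z)=\{5r<|x-z|<6r\},\quad V_r(z)=\{r<|x-z|<9r\}.
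\]
Let $\ac_r(z)$ be the $D$-distance between the boundary circles of $A_r(z)$. Let $\ar_r(z)$ be the infimum of the lengths of the loops around $A'_r(z)$. Both are positive and finite. For a positive continuous function $w$, we define $\ac^w_r(z)$ in the same way as $\ac_r(z)$, with $\int_Pw$ in place of the length of $P$.

\begin{lem}\label{lem-loops}
Let $\Gamma_1,\dots,\Gamma_k$ be rectifiable loops with interiors $W_1,\dots,W_k$, and let $\Omega$ be a component of $\bigcup_iW_i$. There is a connected union $\Gamma$ of some of these loops which contains $\partial\Omega$ and comes within Euclidean distance $\max_i\diam W_i$ of every point of $\Omega$. Any two points of $\Gamma$ are joined in $\Gamma$ by a path of length at most $\sum_{i:W_i\subset\Omega}\len(\Gamma_i)$.
\end{lem}
\begin{proof}
Keep those $W_i\subset\Omega$ which are maximal under inclusion. They cover $\Omega$. If two of them intersect, then so do their boundaries, since Jordan domains with disjoint boundaries are nested or disjoint. Let $\Gamma$ be the union of their boundaries.
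\end{proof}

\subsection{The LQG metric}

We use the following properties.

\smallskip\noindent
(M1) For open $U$, the internal metric $D(\cdot,\cdot;U)$ is determined by $h|_U$. Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$, where $\xi=\xi(\gamma)>0$. For fixed $z$ and $r$, the metric of $h(z+r\,\cdot)$ is a constant multiple of $D(z+r\,\cdot,z+r\,\cdot)$. See \cite{uniq}.

\smallskip\noindent
(M2) There is a $\zeta=\zeta(\gamma)\in(0,1)$ such that a.s., for each compact $K$, there is a $C$ with
\[
C^{-1}|x-y|^{1/\zeta}\le D(x,y)\le D\bigl(x,y;B_{2|x-y|}(x)\bigr)\le C|x-y|^\zeta
\]
for all sufficiently close $x,y\in K$. See \cite[Theorem 1.7 and Lemma 3.20]{dfgps}.

\smallskip\noindent
(M3) For the whole-plane GFF, a.s.\ every non-constant geodesic has a non-constant subsegment which is contained in a geodesic between two rational points. The latter geodesics are a.s.\ unique. See \cite[Proposition 6]{bk}.

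\subsection{Space-filling SLE}
\label{sec-sle}

We realize $\eta$ as the counterflow line of a GFF $g$ on $\HH$ which is independent of $h$. Let $\eta'$ be the space-filling SLE$_\kappa$ determined by $g$ \cite{ig4}. We regard $g$ as defined modulo $2\pi\chi$, where $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. A whole-plane GFF modulo $2\pi\chi$ determines a whole-plane space-filling SLE$_\kappa$ in the same way. We recall three facts; see \cite{ig4} and \cite[Section 2.3]{char}.

\smallskip\noindent
(S1) The set $\eta'([0,t])$ is the closure of its interior, and $\eta'$ does not enter this interior after time $t$. Every bounded component of $\HH\setminus\eta'([0,t])$ is disjoint from $\eta$.

\smallskip\noindent
(S2) As soon as $\eta'$ cuts off a bubble $U$, it fills $\overline U$ during a closed time interval $I_U$. It starts and finishes doing so at the same point, the \emph{closing point} of $U$, and it visits $U$ at no other time. The curve $\eta$ is obtained from $\eta'$ by deleting the interiors of the intervals $I_U$.

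\smallskip\noindent
(S3) Let $W$ be bounded and open and let $\ep>0$. The maximal segments of $\eta'$ in $W$ form an unordered collection of oriented curves. This collection is determined by $g|_{B_\ep(W)}$, by a rule which commutes with translations and scalings \cite[Lemma 2.4]{gms}.

\smallskip
Sections~\ref{sec-unrect} to~\ref{sec-quotient} contain several arguments in the \emph{whole-plane setting}, where $h$ and $g$ are independent whole-plane fields. On each $U\Subset\HH$, the chordal field $g$ is absolutely continuous with respect to the whole-plane one. Almost sure statements about the fields in $U$ therefore pass to the setting of Section~\ref{sec-setup}. The continuous function allowed there changes lengths in $U$ by a bounded factor, which affects only the constants in those statements.

\begin{lem}\label{lem-few}
Let $a=\zeta(1-\kappa/8)/2$. Almost surely, for all rational $x,y\in\HH$, there are unit speed paths $P$ from $x$ to $y$, of length arbitrarily close to $D(x,y)$, with the following property. For all small dyadic $\rho$, at most $\rho^{-1+a}$ of the intervals $[k\rho,(k+1)\rho]$ meet $P^{-1}(\eta)$. In particular, $P^{-1}(\eta)$ has Lebesgue measure zero.
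\end{lem}
\begin{proof}
Condition on $h$ and choose a sequence of nearly minimal paths. Let $P$ be one of them. If $[k\rho,(k+1)\rho]$ meets $P^{-1}(\eta)$, then $\dist(P(k\rho),\eta)\le C\rho^\zeta$ by (M2). Uniformly for $z$ in a compact set, $\PP[\dist(z,\eta)\le\ep]\le C\ep^{1-\kappa/8}$ \cite{beffara}. So the expected number of such intervals is $O(\rho^{-1+2a})$. Apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{Independence across scales}

In the whole-plane setting, call an event $E$ \emph{local} if it is determined by the restrictions to $V_1(0)$ of $g$ and of $h$ modulo additive constant. Write $E_r(z)$ for the same event for the fields $h(z+r\,\cdot)$ and $g(z+r\,\cdot)$. It has the same probability as $E$. The next lemma is a variant of \cite[Lemma 3.1]{local}.

\begin{lem}\label{lem-scales}
There is a $p=p(\kappa)<1$ with the following property. Let $E$ be a local event with $\PP[E]\ge p$, let $K$ be compact, and let $\ep\in(0,1)$ be dyadic. With probability at least $1-C_K\ep$, every point of $K$ lies in some $B_r(z)$ with $z\in\ep\mathbb Z^2$ and dyadic $r\in[\ep,\ep^{1/2}]$ for which $E_r(z)$ occurs. The constant $C_K$ does not depend on $E$ or $\ep$.
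\end{lem}
\begin{proof}
Fix $z$. Let $\Xi_t$ record the non-constant Fourier modes of $h$ and $g$ on $\partial B_{e^{-t}}(z)$, together with the average of $g$ on this circle modulo $2\pi\chi$. This is a stationary Markov process. Its components are independent Ornstein--Uhlenbeck processes with rates at least $1$ and a Brownian motion on a circle. By Nelson's hypercontractivity theorem \cite{nelson} and the boundedness of the heat kernel on the circle, its transition operators over times $\ge1$ map $L^2$ to $L^4$ with norm at most a constant $C_0$.

Use the radii $r=2^{-5j}$. The annuli $V_r(z)$ then correspond to time windows separated by gaps longer than $1$. The increments of the circle average of $h$ in different windows are independent of each other and of $\Xi$. For an event $F$ determined in a window $[s,t]$, let $T_F\phi=\mathbb E[1_F\phi(\Xi_t)\mid\Xi_s]$. The Jensen and H\"older inequalities give $\|T_F\phi\|_2\le\PP[F]^{1/4}\|\phi\|_4$.

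Composing these operators shows that $E_r(z)$ fails at $k$ given radii with probability at most $(C_0(1-p)^{1/4})^k$. There are at least $\frac1{10}\log_2\ep^{-1}-1$ of our radii in $[\ep,\ep^{1/2}]$. If $p$ is close to $1$, all of them fail with probability $O(\ep^3)$. Take a union bound over $z\in\ep\mathbb Z^2\cap B_1(K)$.
\end{proof}

By the Borel--Cantelli lemma, if $\PP[E]\ge p$ then a.s.\ every point lies in arbitrarily small discs $B_r(z)$ for which $E_r(z)$ occurs. From now on we fix this $p$, and we fix an $M$ such that
\begin{equation}\label{eqn-M}
\PP[\ar_1(0)\le M\ac_1(0)]\ge(1+p)/2 .
\end{equation}

\section{Rectifiable paths spend no length on the curve}
\label{sec-unrect}

\subsection{A stationary set which contains the curve}

The set $\eta\cap V_r(z)$ is not determined by $g|_{V_r(z)}$, so we replace $\eta$ by a larger set. A \emph{pocket of size less than $\ell$} is an open set $O$ for which there are times $s<t<u$ such that
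\begin{itemize}
\item $O$ is a bounded component of $\CC\setminus\eta'([s,t])$;
\item $O\subset\eta'([t,u])$ and $\diam\eta'([s,u])<\ell$.
\end{itemize}
Let $Y_\ell$ be the complement of the union of all pockets of size less than $\ell$.

\begin{lem}\label{lem-Y}
The sets $Y_\ell$ are closed, and $Y_\ell\subset Y_r$ for $r\le\ell$. The family $(Y_\ell)_{\ell>0}$ is covariant under translations and scalings. For bounded open $W$, the set $Y_\ell\cap W$ is determined by $g|_{B_{2\ell}(W)}$. In the whole-plane setting, $\PP[x\in Y_\ell]=0$ for every $x$. In the chordal setting, $\eta\subset Y_\ell$.
\end{lem}
\begin{proof}
The first two sentences are clear. If a pocket of size less than $\ell$ meets $W$, then $\eta'([s,u])\subset B_\ell(W)$. So the third follows from (S3).

The whole-plane curve $\eta'$ cuts off regions and then fills them, and these regions cover almost every point of the plane (see \cite[Sections 2.3.4 and 3.2]{char}). Each of them is a pocket. By translation invariance, $\PP[x\in Y_\ell]\to0$ as $\ell\to\infty$. By scaling, this probability does not depend on $\ell$, so it vanishes.

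In the chordal setting, a pocket $O$ is visited after time $t$, so by (S1) it misses the interior of $\eta'([0,t])$. Since it is open, it misses $\eta'([0,t])$. Hence $O$ is a bounded component of $\HH\setminus\eta'([0,t])$, and $O\cap\eta=\emptyset$ by (S1).
\end{proof}

\subsection{Unrectifiability}

Call a closed set $Y$ \emph{unrectifiable} if $P^{-1}(Y)$ has Lebesgue measure zero for every unit speed path $P$.

\begin{prop}\label{prop-unrect}
In the whole-plane setting, $Y_1$ is a.s.\ unrectifiable. In the setting of Section~\ref{sec-setup}, $\eta$ is a.s.\ unrectifiable.
\end{prop}
\begin{proof}
The second assertion follows from the first by scaling, Lemma~\ref{lem-Y} and absolute continuity. We work in the whole-plane setting.

\medskip\noindent\textit{Step 1: geodesics.}
A geodesic between rational points is determined by $h$, so it is independent of $Y_1$. By Lemma~\ref{lem-Y} and Fubini's theorem, it a.s.\ spends zero length in $Y_1$. By (M3), a.s.\ no non-constant geodesic is contained in $Y_1$.

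\medskip\noindent\textit{Step 2: almost geodesics.}
Write $L=\ac_1(0)$. For $\sigma>0$, let $F^\sigma$ be the event that there is no path $Q:[0,L]\to A_1(0)$ which is $1$-Lipschitz for $D(\cdot,\cdot;V_1(0))$ and satisfies
\[
D(Q(0),Q(L);V_1(0))\ge(1-\sigma)L,\qquad \operatorname{Leb}\{u:Q(u)\notin Y_1\}\le\sigma L .
\]
This event is local, by (M1) and Lemma~\ref{lem-Y}.

Suppose that $F^\sigma$ fails for every $\sigma$. By the Arzel\`a--Ascoli theorem, the corresponding paths have a subsequential limit. It is a geodesic of length $L$ for $D(\cdot,\cdot;V_1(0))$, and it lies in the closed set $Y_1$. Its short subsegments are $D$-geodesics, which contradicts Step 1. Hence we can fix $\sigma$ with $\PP[F^\sigma]\ge(1+p)/2$. By \eqref{eqn-M} and Lemma~\ref{lem-scales}, a.s.\ every point lies in arbitrarily small discs $B_r(z)$ such that $F^\sigma_r(z)$ occurs and $\ar_r(z)\le M\ac_r(z)$.

\medskip\noindent\textit{Step 3: differentiation.}
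Suppose that $P$ has unit speed and that $P^{-1}(Y_1)$ has positive measure. By Kirchheim's theorem \cite{kirchheim}, almost every $t$ satisfies
\begin{equation}\label{eqn-diff}
D(P(u),P(v))=|u-v|+o(|u-t|+|v-t|)\quad\text{as }u,v\to t .
\end{equation}
Choose such a $t$ which is a two-sided density point of $P^{-1}(Y_1)$. Take discs $B_r(z)\ni P(t)$ as in Step 2 with $r\to0$, and write $L=\ac_r(z)$.

Let $\Gamma$ be a loop around $A'_r(z)$ of length at most $2ML$. Let $v$ be the last time before $t$, and $v'$ the first time after $t$, at which $P$ is on $\Gamma$. By \eqref{eqn-diff}, these times exist for small $r$ and tend to $t$. Since $D(P(v),P(v'))\le2ML$, \eqref{eqn-diff} also gives $v'-v\le3ML$ for small $r$.

During $[t,v']$ the path crosses $A_r(z)$, and the crossing lasts at least $L$ units of time. Let $Q$ be its first $L$ units. By \eqref{eqn-diff}, the endpoints of $Q$ are at distance $L-o(L)$. As $t$ is a density point, $Q$ spends time $o(L)$ outside $Y_1$, hence also outside $Y_r\supset Y_1$. For small $r$ this contradicts $F^\sigma_r(z)$.
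\end{proof}

\section{No shortcuts along the curve}
\label{sec-shortcuts}

For $b,\rho>0$, let $\ell_{\rho}(P)$ be the length of $P$ when the part of $P$ within $D$-distance $\rho$ of $\eta$ is counted with weight $\rho^b$. The following is the main estimate of the paper.

\begin{prop}\label{prop-shortcuts}
There is a $b=b(\gamma,\kappa)>0$ such that a.s., for every compact $K\subset\HH$ and all $x,y\in K$,
\[
\liminf_{\rho\to0}\ \inf_P\ \ell_\rho(P)\ge D(x,y),
\]
where the infimum is over rectifiable paths in $K$ from $x$ to $y$.
\end{prop}

\subsection{A compactness lemma}

A continuous function $w$ with values in $(0,1]$ is called \emph{$(\Lambda,\ep)$-controlled} on $K$ if every point of $K$ lies in a disc $B_r(z)$ with
\[
r\le\ep\qquad\text{and}\qquad \ar_r(z)\le\Lambda\ac^w_r(z).
\]
The next lemma is deterministic. Its conclusion does not involve $\Lambda$.

\begin{lem}\label{lem-compact}
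Let $Y$ be closed and unrectifiable, let $K$ be compact, and let $\ep_j\to0$. Suppose that $w_j$ is $(\Lambda,\ep_j)$-controlled on $K$ and equals $1$ outside $B_{\ep_j}(Y)$. If $P_j$ are rectifiable paths in $K$ whose endpoints converge to $x$ and $y$, then $\liminf_j\int_{P_j}w_j\ge D(x,y)$.
\end{lem}
\begin{proof}
Pass to a subsequence along which $\int_{P_j}w_j$ converges to the lower limit $T$, which we may assume is finite. Parameterize $P_j$ by $w_j$-weighted length, and extend it by a constant. For each $j$, cover $K$ by finitely many discs as in the definition of control.

Fix $s<t$ and put $t_0=s$. Given $t_i$, choose one of the discs $B_{r_i}(z_i)$ which contains $P_j(t_i)$. Let $t_{i+1}$ be the next time at which $P_j$ hits $\partial B_{5r_i}(z_i)$. Let $t_k$ be the last of these times in $[s,t]$.

For $i<k$, the path crosses $A_{r_i}(z_i)$ during $[t_i,t_{i+1}]$. So there is a loop $\Gamma_i$ around $A'_{r_i}(z_i)$ of length at most $2\Lambda(t_{i+1}-t_i)$. The interiors of these loops cover $P_j([s,t_k])$ if $k\ge 1$, and $|P_j(t)-P_j(t_k)|\le6\ep_j$. Lemma~\ref{lem-loops} and the continuity of $D$ give
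\[
D(P_j(s),P_j(t))\le2\Lambda(t-s)+o_j(1),
\]
uniformly in $s$ and $t$.

A subsequence of $(P_j)$ therefore converges uniformly to a $2\Lambda$-Lipschitz path $P:[0,T]\to K$ from $x$ to $y$. On a compact time interval during which $P$ avoids $Y$, we have $w_j\circ P_j=1$ for large $j$. So $P$ has speed at most $1$ almost everywhere off $P^{-1}(Y)$. Since $Y$ is unrectifiable, $P$ has speed $0$ almost everywhere on $P^{-1}(Y)$. Hence $D(x,y)\le\len(P)\le T$.
\end{proof}

\subsection{Induction on scales}

Work in the whole-plane setting. For dyadic $\delta\in(0,1)$, an integer $n\ge0$ and $r>0$, put
\[
w^n_r(x)=\max\Bigl\{2^{-n},\ \min\Bigl\{1,\frac{\dist(x,Y_r)}{r\delta^n}\Bigr\}\Bigr\}.
\]
Since $Y_1\subset Y_r$ for $r\le1$, we have
\begin{equation}\label{eqn-monotone}
w_1^{n+1}\ge\tfrac12w^n_r\qquad\text{for }r\in[\delta,1].
\end{equation}
Let $H^n$ be the event $\{\ac_1^{w^n_1}(0)\ge\frac12\ac_1(0)\}$. The restriction of $w^n_1$ to $A_1(0)$ depends only on $Y_1\cap B_1(A_1(0))$. So $H^n$ is local, by Lemma~\ref{lem-Y}. The event $H^n_r(z)$ is the corresponding inequality for $w^n_r$ and $A_r(z)$.

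\begin{lem}\label{lem-induction}
There is a dyadic $\delta=\delta(\gamma,\kappa)\in(0,1)$ such that $\PP[H^n]\ge(1+p)/2$ for all $n\ge0$.
\end{lem}
\begin{proof}
Let $K=A_1(0)$. Let $N_\delta$ be the event that there is an $n\ge1$ for which $w_1^n$ is $(4M,\delta^{1/2})$-controlled on $K$ and $H^n$ fails.

For every $n\ge1$, the weight $w_1^n$ equals $1$ outside $B_\delta(Y_1)$. Suppose that $N_\delta$ occurs along a sequence $\delta\to0$. We then obtain paths in $K$ which join its boundary circles and have weighted length less than $\frac12\ac_1(0)$. Along a subsequence their endpoints converge. By Proposition~\ref{prop-unrect} and Lemma~\ref{lem-compact}, this has probability zero. Hence $\PP[N_\delta]\to0$. Fix $\delta$ so small that
\[
\PP[N_\delta]+C_K\delta\le(1-p)/2,
\]
where $C_K$ is the constant of Lemma~\ref{lem-scales}. This choice does not depend on $n$.

The claim holds for $n=0$, since $w^0_1=1$. Assume it for $n$. By \eqref{eqn-M}, the local event
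\begin{equation}\label{eqn-En}
E^n=H^n\cap\{\ar_1(0)\le M\ac_1(0)\}
\end{equation}
has probability at least $p$. On $E^n_r(z)$ with $r\in[\delta,1]$, \eqref{eqn-monotone} gives
\[
\ar_r(z)\le2M\ac_r^{w^n_r}(z)\le4M\ac_r^{w_1^{n+1}}(z).
\]
By Lemma~\ref{lem-scales} with $\ep=\delta$, the weight $w_1^{n+1}$ is $(4M,\delta^{1/2})$-controlled on $K$ with probability at least $1-C_K\delta$. If this holds and $N_\delta$ does not occur, then $H^{n+1}$ occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-shortcuts}]
Fix $\delta$ as in Lemma~\ref{lem-induction}, and fix a compact $K\subset\HH$. Apply Lemma~\ref{lem-scales} to the event \eqref{eqn-En} with $\ep=\delta^n$, and use the Borel--Cantelli lemma. Almost surely, for all large $n$, each point of $K$ lies in a disc $B_r(z)$ with $r\in[\delta^n,\delta^{n/2}]$ and
\[
\ar_r(z)\le2M\ac_r^{w^n_r}(z).
\]
This statement passes to the setting of Section~\ref{sec-setup}, with $2M$ replaced by a finite random constant $\Lambda$.

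In that setting, put
\[
w_n^*(x)=\max\bigl\{2^{-n},\min\{1,\delta^{-2n}\dist(x,\eta)\}\bigr\}.
\]
Since $\eta\subset Y_r$, we have $w_n^*\ge w^n_r$ near $K$ for $r\in[\delta^n,\delta^{n/2}]$. So $w^*_n$ is $(\Lambda,\delta^{n/2})$-controlled on $K$ for large $n$. Proposition~\ref{prop-unrect} and Lemma~\ref{lem-compact} give
\begin{equation}\label{eqn-star}
\liminf_{n\to\infty}\ \inf_P\int_Pw^*_n\ge D(x,y)\qquad\text{for all }x,y\in K,
\end{equation}
where the infimum is over rectifiable paths in $K$ from $x$ to $y$.

Choose $b>0$ with $b\log_2(2/\delta^2)<\zeta$. Given $\rho$, let $n$ be the least integer with $2^{-n}\le\rho^b$. By (M2), a point of $K$ within $D$-distance $\rho$ of $\eta$ is within Euclidean distance $C\rho^\zeta$ of $\eta$. For small $\rho$ this is at most $(\delta^2/2)^n$, so $w_n^*=2^{-n}\le\rho^b$ at such a point. Hence $\ell_\rho(P)\ge\int_Pw_n^*$, and \eqref{eqn-star} gives the result for $K$. Finally, let $K$ run through an exhaustion of $\HH$.
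\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Choose $\beta>1$ with $1/\beta>1-a$ and $\beta<1+b$. We work on the event of Lemma~\ref{lem-few} and Proposition~\ref{prop-shortcuts}, which does not depend on $d$.

For assertion 1, let $x,y$ be rational and let $P$ be a path from Lemma~\ref{lem-few}. Divide its time interval into pieces of length $\rho$. A piece during which $P$ avoids $\eta$ contributes its $D$-length to an upper bound for $d(x,y)$. Any other piece contributes at most $C\rho^{1/\beta}$. Thus
\[
d(x,y)\le\len(P)+C\rho^{-1+a+1/\beta}.
\]
Let $\rho\to0$ and then let $\len(P)\to D(x,y)$. This gives $d\le D$ on rational pairs, and hence everywhere by continuity.

For assertion 2, let $P$ be any path from $x$ to $y$ in $\HH$. Let $K\subset\HH$ be a compact neighborhood of its range. Starting from the initial time $t_0$, let $t_{i+1}$ be the first time after $t_i$ with $D(P(t_i),P(t_{i+1}))=\rho$. There are finitely many such times. We modify each step $P|_{[t_i,t_{i+1}]}$ as follows.
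\begin{itemize}
\item If the step avoids $\eta$, keep it. Its $\ell_{2\rho}$-length is at most its $D$-length, which equals its $d$-length.
\item If the step meets $\eta$, replace it by a $D$-geodesic. For small $\rho$, this geodesic lies in $K$. It stays within $D$-distance $2\rho$ of $\eta$. Its $\ell_{2\rho}$-length is therefore $(2\rho)^b\rho$, which for small $\rho$ is at most $c\rho^\beta\le d(P(t_i),P(t_{i+1}))$.
\end{itemize}
Replace the final incomplete step by a geodesic of length at most $\rho$. If $P$ has finite $d$-length, the result is a rectifiable path in $K$ from $x$ to $y$ whose $\ell_{2\rho}$-length exceeds the $d$-length of $P$ by at most $\rho$. By Proposition~\ref{prop-shortcuts}, the $d$-length of $P$ is at least $D(x,y)$. Since $d$ is a length metric, $d\ge D$. \qed

\section{The metric quotient}
\label{sec-quotient}

A path which meets $\eta$ in finitely many points passes through a finite chain of adjacent bubbles. So $D^{\rm fin}=D$ a.s.\ implies $\kappa\in\mathcal K$. In the rest of this section we assume $\kappa\in\mathcal K$ and prove the converse.

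We use two facts from \cite{kms}. The first is the qualitative part of the annulus condition which is stated in Section 2.8 of that paper and verified in its Section 5.

\smallskip\noindent
(K1) Almost surely, every point of $\eta\cap\HH$ is surrounded by loops of arbitrarily small diameter which meet $\eta$ in finitely many points.

\smallskip\noindent
(K2) Almost surely, the bubbles are H\"older domains. That is, their Riemann maps from the unit disk are H\"older continuous.

\subsection{Loops of finite length}

\begin{lem}\label{lem-finite}
Almost surely, every open round annulus in $\HH$ has a rectifiable loop around it which meets $\eta$ in finitely many points.
\end{lem}
\begin{proof}
Let $f$ be the Riemann map of a bubble $U$, and let $|\omega|=1$ with $f(\omega)\in\HH$. Consider the points $u_k=f((1-2^{-k})\omega)$. By the Koebe distortion theorem, $u_k$ can be joined to $u_{k+1}$ by a bounded number of hops, each shorter than a quarter of the distance from its starting point to $\partial U$. By (K2), these hops have Euclidean size $O(2^{-ck})$ for some $c>0$. By (M2), they can be realized by paths in $U$ of total length $O(2^{-c\zeta k})$. So a path of finite length in $U$ passes through all the $u_k$ and converges to $f(\omega)$.

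Now take a loop from (K1). It consists of finitely many points of $\eta$ and finitely many open arcs in bubbles. Each end of such an arc converges to a point $f(\omega)$ as above. The connected open sets $f(B_s(\omega)\cap B_1(0))$ shrink to $f(\omega)$ as $s\to0$. Within one of them, we reroute the end of the arc to the path just constructed. We replace the compact middle part of the arc by a nearby rectifiable path. The resulting closed path is rectifiable, meets $\eta$ in finitely many points, and can be taken uniformly close to the original loop. It therefore contains a loop surrounding the given point.

Points off $\eta$ are surrounded by small rectifiable loops which avoid $\eta$. Cover the middle circle of the annulus by the interiors of finitely many small loops of these two kinds. The union of these loops separates the boundary circles, so it contains the required loop.
\end{proof}

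\subsection{Localization}

We need loops as in Lemma~\ref{lem-finite} with controlled length, near every point. To apply Lemma~\ref{lem-scales}, we show that $g|_{V_r(z)}$ determines $\eta$, on a suitable annulus, up to finitely many possibilities.

\begin{lem}\label{lem-list}
The field $g|_{V_r(z)}$ determines a finite list of pairs $(A,Y)$, by a rule which commutes with translations and scalings. Here $A\subset\overline{A'_r(z)}$ is a closed round annulus centered at $z$, and $Y\subset A$ is closed. In the chordal setting with $V_r(z)\Subset\HH$, the list a.s.\ contains a pair with $Y=\eta\cap A$.
\end{lem}
\begin{proof}
\textit{Step 1: the list.}
Write $A'=\overline{A'_r(z)}$ and $W=\{4r<|x-z|<7r\}$. A \emph{strand} is a maximal segment of $\eta'$ in $\{3r<|x-z|<8r\}$ which meets $\overline W$. There are finitely many strands, by continuity. By (S3), the unordered collection of strands is determined by $g|_{V_r(z)}$.

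Cut each strand at the successive times at which it has moved distance $r/100$ from the previous cut point. Let $N$ be the total number of resulting \emph{coarse pieces}. Divide $A'$ into $4N$ closed concentric annuli of equal width $s=r/(4N)$. Cut the strands again in the same way, with $s/4$ in place of $r/100$, to obtain the \emph{fine pieces}.

An ordering of the strands defines, at each time on a strand, a \emph{past}. It is the union of the earlier strands and the initial part of the current one. Let $\mathcal O$ be the union, over all such times, of those components of $W$ minus the past which meet $A'$ and have diameter less than $r/2$.

The list has one entry for each choice of an ordering, of one of the $4N$ annuli $A$, and of a set $\mathcal S$ of fine pieces. The entry is $(A,Y)$ with
\[
Y=\Bigl(A\cap\bigcup\mathcal S\Bigr)\setminus\mathcal O .
\]

\medskip\noindent\textit{Step 2: the correct entry.}
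Take the true ordering, so that the past at time $t$ agrees with $\eta'([0,t])$ in $W$. The components which make up $\mathcal O$ have closures in $W$. So they are bounded components of $\HH\setminus\eta'([0,t])$, and $\mathcal O\cap\eta=\emptyset$ by (S1). By (S2), $\mathcal O$ contains every bubble of diameter less than $r/2$ which meets $A'$.

Call a bubble $U$ \emph{large} if $\diam U\ge r/2$ and $\overline U$ meets $A'$. During $I_U$, the curve $\eta'$ traces a segment in $W$ of diameter at least $r/4$. This segment contains a whole coarse piece. So there are at most $N$ large bubbles.

A fine piece whose time interval contains an endpoint of $I_U$ lies within distance $s/2$ of the closing point of $U$. For each $U$, such pieces meet at most three of the $4N$ annuli. Choose an annulus $A$ which meets no such piece for any large $U$. Let $\mathcal S$ consist of the fine pieces whose time intervals are disjoint from $I_U$ for all large $U$. Then each fine piece which meets $A$ either belongs to $\mathcal S$ or is traced during the interior of $I_U$ for a large $U$.

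By (S2), each point of $\eta\cap A$ is visited at a time which is not interior to any $I_U$. So it lies in a piece of $\mathcal S$, and hence in $Y$. Conversely, a point of $A\setminus\eta$ lies in $\mathcal O$ or in a large bubble $U$. In the latter case it is visited only during $I_U$, so it lies in no piece of $\mathcal S$. Thus $Y=\eta\cap A$.
\end{proof}

\begin{lem}\label{lem-good}
Almost surely, for each compact $K\subset\HH$ there is a $\Lambda<\infty$ with the following property. Every point of $K$ lies in arbitrarily small discs $B_r(z)$ for which there is a loop around $A'_r(z)$ which meets $\eta$ in finitely many points and has length at most $\Lambda\ac_r(z)$.
\end{lem}
\begin{proof}
Start in the whole-plane setting. For each pair $(A,Y)$ in the list for $V_1(0)$, consider the infimum of the lengths of the loops around the interior of $A$ which meet $Y$ in finitely many points. Discard the pairs for which this infimum is infinite. Let $\lambda$ be the largest of the remaining values, or $0$ if there are none.

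Since the list is finite, $\lambda<\infty$. So for large $M'$ the local event $E=\{\lambda\le M'\ac_1(0)\}$ has probability at least $p$. By Lemma~\ref{lem-scales}, a.s.\ every point lies in arbitrarily small discs for which $E_r(z)$ occurs.

This statement passes to the setting of Section~\ref{sec-setup}, with a random constant in place of $M'$. There the list contains a pair with $Y=\eta\cap A$, and by Lemma~\ref{lem-finite} this pair is not discarded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-quotient}}

Clearly $D^{\rm fin}\ge D$. Each point of a bubble is joined to nearby rational points by short paths in that bubble. So it suffices to prove $D^{\rm fin}(x,y)\le D(x,y)$ for rational $x,y\notin\eta$.

Let $P$ be a path from Lemma~\ref{lem-few}, and let $\Lambda$ be the constant of Lemma~\ref{lem-good} for its range. Fix $\ep<\frac1{20}\dist(\{x,y\},\eta)$. For each $t\in P^{-1}(\eta)$, choose a disc $B_r(z)\ni P(t)$ with $r\le\ep$ and a loop $\Gamma_t$ as in Lemma~\ref{lem-good}. Let $I_t$ be the maximal open interval containing $t$ during which $P$ stays in $B_{5r}(z)$. The path crosses $A_r(z)$ during $\overline{I_t}$, so $\len(\Gamma_t)\le\Lambda|I_t|$.

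Cover the compact set $P^{-1}(\eta)$ by finitely many of the intervals $I_t$, with no time in more than two of them. The corresponding loops have total length at most
\[
2\Lambda\operatorname{Leb}\{u:\dist(P(u),\eta)\le10\ep\}.
\]
This tends to $0$ with $\ep$, because $P^{-1}(\eta)$ is closed and has measure zero.

The interiors of these loops cover all points of $P$ on $\eta$, and contain neither $x$ nor $y$. Follow $P$ until it first reaches the boundary of a component $\Omega$ of their union. By Lemma~\ref{lem-loops}, we can travel along the loops to the last point of $P$ in $\overline\Omega$. Continue from there in the same way. Each component is used at most once.

The resulting path from $x$ to $y$ meets $\eta$ only on the loops, and so in finitely many points. Its length exceeds that of $P$ by at most the total length of the loops. Let $\ep\to0$ and then let $\len(P)\to D(x,y)$. \qed

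\section{SLE$_6$ on the Brownian disk}
\label{sec-brownian}

We work in the setting of Section~\ref{sec-intro-brownian}, and we parameterize $\eta'$ by $\mu$-mass. Then $\eta(t)=\eta'(t)$ unless $t$ is interior to some $I_U$, in which case $\eta(t)$ is the closing point of $U$.

We use two estimates. For each $\ep'>0$ and each compact $K\subset\HH$, a.s., for all small $r$ and $|t-s|$,
\begin{align}
r^{4+\ep'}\le\mu(\{y:D(x,y)<r\})&\le r^{4-\ep'}&&\text{for }x\in K,\label{eqn-volume}\\
D(\eta'(s),\eta'(t))&\le|t-s|^{1/4-\ep'}&&\text{if }\eta'([s,t])\text{ meets }K.\label{eqn-holder}
\end{align}
The first is due to Ang, Falconet and Sun \cite[Theorem 1.1]{afs}, and the second to Gwynne and Sung \cite{gs}. They are proved for whole-plane fields. They are local statements, since $t-s=\mu(\eta'([s,t]))$, so they transfer as in Section~\ref{sec-sle}.

For an interval $T$, either $\eta(T)$ is a single point or $\eta(T)\subset\eta'(T)$. So these estimates show that $D$ satisfies (i) and (ii) of Theorem~\ref{thm-brownian}. Write $T_k=[k2^{-n},(k+1)2^{-n}]$ and $\rho_n=2^{-(1/4-\ep')n}$. For large $n$, every $n$-cell which meets $K$ has $D$-diameter at most $\rho_n$.

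\begin{lem}\label{lem-chain}
Almost surely, each path $P$ from Lemma~\ref{lem-few} has the following property for all large $n$. Its endpoints are joined by a chain consisting of disjoint subpaths of $P$ which meet $\eta$ at most at their endpoints, and at most $2^{(1/4-a/8)n}$ jumps within $n$-cells between points of $P$.
\end{lem}
\begin{proof}
Let $S$ be the set of $k$ for which $T_k$ contains a time $t$ with $\eta(t)=\eta'(t)\in P$. The cells $\eta(T_k)$ with $k\in S$ cover $P\cap\eta$.

By Lemma~\ref{lem-few}, $P\cap\eta$ is covered by $O(\rho_n^{-1+a})$ $D$-balls of radius $\rho_n$. By \eqref{eqn-holder}, the concentric balls of radius $2\rho_n$ cover the sets $\eta'(T_k)$ for $k\in S$. These sets have mass $2^{-n}$ and overlap in sets of mass zero; at most one of them, at the end of the curve, has smaller mass. By \eqref{eqn-volume},
\[
\#S=O\bigl(1+2^n\rho_n^{3+a-\ep'}\bigr).
\]
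If $\ep'$ is small in terms of $a$, this is at most $2^{(1/4-a/8)n}$ for large $n$.

Follow $P$ until it hits $\eta$. Then jump to the latest point of $P$ which shares a cell from $S$ with the current point. Repeat the jump as long as it makes progress. Since the cells are closed and $S$ is finite, $P$ then either ends or avoids $\eta$ for a positive time, and we follow it again. Each cell is used for at most one jump.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
Choose $\ep<a/8$ and $\ep'$ so small that $(1/4-\ep')(1+b)>1/4+\ep$.

Let $x,y$ be rational and let $P$ be a path from Lemma~\ref{lem-few}. If $U$ contains $P$, then Lemma~\ref{lem-chain} gives
\[
G^U_{n,\theta}(x,y)\le\len(P)+2^{(1/4-a/8-\theta)n}.
\]
The last term tends to $0$. Hence $\inf_U\limsup_nG^U_{n,\theta}(x,y)\le D(x,y)$. This extends to all $x,y\notin\eta$ by adding short paths in their bubbles.

For the lower bound, fix $U$ and a compact neighborhood $K\subset\HH$ of $\overline U$. Given a chain in $U$, replace each jump by a $D$-geodesic. For large $n$, this geodesic lies in $K$, has length at most $\rho_n$, and stays within $D$-distance $\rho_n$ of $\eta$. Its $\ell_{\rho_n}$-length is therefore at most $\rho_n^{1+b}\le2^{-\theta n}$. So the cost of the chain is at least the $\ell_{\rho_n}$-length of a path in $K$ from $x$ to $y$. Proposition~\ref{prop-shortcuts} gives $\liminf_nG^U_{n,\theta}(x,y)\ge D(x,y)$.
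\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-brownian}]
Choose $\ep<a/8$ with $1-2\ep\ge1/\beta$. For rational $x,y$, Lemma~\ref{lem-chain} and hypothesis (i) give
\[
d(x,y)\le\len(P)+C\,2^{(1/4-a/8)n}\,2^{-(1/4-\ep)n}.
\]
Let $n\to\infty$ and then let $\len(P)\to D(x,y)$. By continuity, $d\le D$.

We deduce a H\"older bound in the other direction by a volume comparison, as in Miermont's work on the Brownian map \cite{miermont}. Let $K$ be compact, and let $x,y\in K$ with $d(x,y)<r$. There is a path from $x$ to $y$ of $d$-length less than $r$. For small $r$, it stays in a fixed compact neighborhood of $K$.

This path contains points at $D$-distance $2rj$ from $x$ for every integer $j$ with $0\le j\le D(x,y)/(2r)$. The open $D$-balls of radius $r$ around these points are disjoint. Since $d\le D$, they lie in the $d$-ball of radius $2r$ around $x$. By \eqref{eqn-volume} with $\ep'=\ep$ and hypothesis (ii),
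\[
\frac{D(x,y)}{2r}\,r^{4+\ep}\le C(2r)^{4-\ep}.
\]
Thus $D(x,y)\le C'r^{1-2\ep}$. It follows that $d\ge cD^\beta$ on $K\times K$ for some $c>0$. Assertion 2 of Theorem~\ref{thm-main} now gives $d\ge D$.
\end{proof}

\end{document}
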